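\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Parabolic Equations with Degeneration on the Boundary and Non-Tangent Drift: Metastability, Exit Times, and Exit Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider small non-degenerate perturbations of a diffusion whose noise is tangent to the boundary of a domain. Freidlin and Koralov found the long-time asymptotics of the corresponding parabolic problems when the drift is also tangent, and left open the case of a drift directed into the domain. We remove the tangency assumption on the drift for the Dirichlet problem. For the Neumann problem, we replace it by inaccessibility of the boundary. If the drift points strictly inward, the Dirichlet data are felt at times $\exp((V_*+o(1))/\e)$, where $V_*$ is given by a variational problem, and the exit point obeys a large deviation principle. If the normal drift is non-negative and has zeros of maximal order $q$, the logarithm of the time scale is of order $\e^{-1/(q+1)}$. For an arbitrary zero set, we find the exact power exponent of the time scale. We also show that, unlike in the tangent case, the solution may have no limit at the longest time scales.
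\end{abstract}

\section{Introduction and the main results}

This paper concerns parabolic equations with an operator $L^\e=L+\e^2\tilde L$, where $\tilde L$ is elliptic and the second-order part of $L$ degenerates across the boundary of the domain. Boundary problems for $L$ alone are classical; see \cite{Has}, \cite{SV}, \cite{F85}. The perturbed problem was studied by Freidlin and Koralov \cite{FK1}, \cite{FK}, assuming that the drift of $L$ is tangent to the boundary. They showed that the limit of the solution, as $\e\downarrow0$ and $t=t(\e)\to\infty$, changes at logarithmic and power time scales. The case of an inaccessible boundary with a drift directed into the domain is singled out as open in \cite[Section 1]{FK}. We treat this case, and also allow the normal drift to vanish on an arbitrary closed set.

We first describe the processes. Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded connected domain with a $C^\infty$ boundary whose connected components are $S_1,\dots,S_m$. Let $v_i,\tilde v_i$, $0\le i\le d$, be compactly supported $C^\infty$ vector fields on $\mathbb R^d$, viewed as first-order operators, and put
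\[
L=v_0+\frac12\sum_{i=1}^dv_i^2,\qquad \tilde L=\tilde v_0+\frac12\sum_{i=1}^d\tilde v_i^2 .
\]
The operator $L^\e$ generates the process
\[
dX^\e_t=(v_0+\e^2\tilde v_0)(X^\e_t)\,dt+\sum_{i=1}^dv_i(X^\e_t)\circ dW^i_t+\e\sum_{i=1}^d\tilde v_i(X^\e_t)\circ d\tilde W^i_t ,
\]
where the Wiener processes are independent. We write $X_t=X^0_t$, and denote by $\tau^\e$ and $\tau$ the exit times of $X^\e_t$ and $X_t$ from $D$. We assume that:

(a) $v_1(x),\dots,v_d(x)$ span the tangent space to $\partial D$ for each $x\in\partial D$;

(b) $\sum_{i=1}^d\langle v_i(x),\xi\rangle^2\ge c\dist(x,\partial D)^2|\xi|^2$ for some $c>0$ and all $x\in D$, $\xi\in\mathbb R^d$;

(c) $\tilde v_1(x),\dots,\tilde v_d(x)$ span $\mathbb R^d$ for each $x\in\overline D$.

\noindent
Condition (b), taken from \cite{KL}, says that the degeneration is generic. It gives the ellipticity in logarithmic coordinates that is used in \cite{FK}. The field $v_0$ need not be tangent to $\partial D$.

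Let $n$ be the inward unit co-normal for $\tilde L$. Near the boundary we use the coordinates $x=y+zn(y)$, $y\in\partial D$, $z\ge0$. The normal drift is
\[
b(y)=(v_0z)(y,0),\qquad y\in\partial D .
\]
The setting of \cite{FK} is $b\equiv0$. We will see that $X_t$ can reach $S_k$ from $D$ if and only if $b<0$ somewhere on $S_k$. Such a component is called \emph{accessible}. To every other component we assign, in Section~\ref{s2}, an exponent $\gamma_k\in[-\infty,\infty)$. We call $S_k$ \emph{attracting} if $\gamma_k>0$ and \emph{repelling} if $\gamma_k<0$.

If $b\equiv0$ on $S_k$, then $\gamma_k$ is the exponent of \cite{FK} and, as there, we assume that $\gamma_k\ne0$. Such a component carries the invariant measure $\pi_k$ of $X_t$ and a limiting hitting distribution $\nu_k$ (see Lemma~\ref{known}). If $b\ge0$ and $b\not\equiv0$ on $S_k$, then $S_k$ is repelling. In this case, $\gamma_k$ is finite exactly when some non-zero function in $H^1(S_k)$ vanishes almost everywhere on $\{b>0\}$ (Lemma~\ref{power}). We list the inaccessible components first, in decreasing order of $\gamma_k$, and put $\gamma_{m+1}=-\infty$. The attracting components are $S_1,\dots,S_{\overline m}$, where $\overline m\ge0$.

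For $g\in C(\overline D)$ and $\psi\in C(\partial D)$, consider the first and the second initial-boundary value problems
\begin{align}
&\partial_tu^\e=L^\e u^\e\ \text{ in }D,\qquad u^\e(0,\cdot)=g,\qquad u^\e=\psi\ \text{ on }\partial D,\label{dir}\\
&\partial_tu^\e=L^\e u^\e\ \text{ in }D,\qquad u^\e(0,\cdot)=g,\qquad \partial u^\e/\partial n=0\ \text{ on }\partial D.\label{neu}
\end{align}
All the limits of $u^\e$ below are locally uniform in $x\in D$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants for small $\e$.

\begin{theorem}\label{t1}
Let $u^\e$ solve \eqref{dir}.

(a) Suppose that some component is not repelling. Let $p^x_k$ be the probability that $X_t$, started at $x$, stays in $D$ and $\dist(X_t,S_k)\to0$. Then $\PP_x(\tau<\infty)+\sum_{k\le\overline m}p^x_k=1$, and
\[
\lim_{\e\downarrow0}u^\e(t(\e),x)=\E_x(\psi(X_\tau);\tau<\infty)+
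\begin{cases}
\sum_{k\le\overline m}p^x_k\int g\,d\pi_k,&1\ll t(\e)\ll|\ln\e|,\\[2pt]
\sum_{k\le\overline m}p^x_k\int\psi\,d\nu_k,&t(\e)\gg|\ln\e|.
\end{cases}
\]

(b) Suppose that all the components are repelling. Then $X_t$ has a unique invariant probability measure $\mu$ on $D$. Fix $x_0\in D$, let $T_\e=\E_{x_0}\tau^\e$, and let $\nu^\e$ be the law of $X^\e_{\tau^\e}$ under $\PP_{x_0}$. For every $t(\e)\to\infty$,
\[
u^\e(t(\e),x)=e^{-t(\e)/T_\e}\int_Dg\,d\mu+\big(1-e^{-t(\e)/T_\e}\big)\int_{\partial D}\psi\,d\nu^\e+o(1).
\]
\end{theorem}

The main work is to find $T_\e$ and $\nu^\e$. Let $q(y)\in\{0,2,4,\dots,\infty\}$ be the order of vanishing of the non-negative function $b$ at $y$. This function is upper semicontinuous, so we can put
\[
q=\max_{\partial D}q(y),\qquad Z=\{y\in\partial D:q(y)=q\}.
\]
We say that $b$ is \emph{regular} if $q<\infty$, the set $Z$ is a finite disjoint union of closed connected submanifolds (points are allowed), and $b\ge c\dist(\cdot,Z)^q$ near $Z$. A strictly positive $b$ is regular, with $q=0$ and $Z=\partial D$. If $d=2$, every $b$ with $q<\infty$ is regular.

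\begin{theorem}\label{t2}
Suppose that all the components are repelling.

(a) We have $\ln T_\e/|\ln\e|\to-\gamma_1\in(0,\infty]$, and $\nu^\e(S_k)\to0$ whenever $\gamma_k<\gamma_1$. If $\gamma_1>\gamma_2$ and $b\equiv0$ on $S_1$, then $T_\e\asymp\e^{\gamma_1}$ and $\nu^\e\to\nu_1$ weakly.

(b) If $q<\infty$, then $\ln T_\e\asymp\e^{-1/(q+1)}$. If $q=\infty$, then $\ln T_\e=\e^{-o(1)}$. In both cases, every limit point of $\nu^\e$ is concentrated on $Z$.

(c) Let $b$ be regular, and let $V$ be the positive continuous function on $Z$ defined in \eqref{defV}. Then
\[
\lim_{\e\downarrow0}\e^{1/(q+1)}\ln T_\e=V_*:=\min_ZV .
\]
The measures $\nu^\e$ satisfy the large deviation principle with speed $\e^{-1/(q+1)}$ and with rate function equal to $V-V_*$ on $Z$ and to $+\infty$ elsewhere.
\end{theorem}

For example, suppose that the drift points strictly inward, $t(\e)=e^{\lambda/\e}$, and $V$ has a single minimum point $y_*$. Then $u^\e(t(\e),x)$ tends to $\int g\,d\mu$ if $0<\lambda<V_*$, and to $\psi(y_*)$ if $\lambda>V_*$. At isolated points of $Z$, the value of $V$ is the explicit integral \eqref{expl}.

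When $b\equiv0$ and the boundary is connected, $\nu^\e$ always converges \cite{FK1}. This part of the theory does not extend to inward drift, so $\nu^\e$ in Theorem~\ref{t1}(b) cannot in general be replaced by a fixed measure.

\begin{theorem}\label{t3}
In the unit disc, there are operators $L,\tilde L$ satisfying (a)--(c), with $b\equiv1$, such that two different point masses are limit points of $\nu^\e$. Thus, for a suitable $\psi$, the solution $u^\e(t(\e),x)$ of \eqref{dir} has no limit for any $x\in D$ and any $t(\e)\gg T_\e$.
\end{theorem}

For the second problem, an inward drift creates no new time scales.

\begin{theorem}\label{t4}
Let $b\ge0$ on $\partial D$, and let $u^\e$ solve \eqref{neu}.

(a) For each $1\le l\le\overline m$, there are $p^{x,l}_k\ge0$, continuous in $x\in D$, with $\sum_{k\le l}p^{x,l}_k=1$, such that
\[
\lim_{\e\downarrow0}u^\e(t(\e),x)=\sum_{k=1}^lp^{x,l}_k\int g\,d\pi_k\qquad\text{if }\ \e^{-\max(\gamma_{l+1},0)}\ll t(\e)\ll\e^{-\gamma_l}.
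\]
If $\gamma_1>\max(\gamma_2,0)$ and $t(\e)\gg\e^{-\gamma_1}$, the limit is $\int g\,d\pi_1$.

(b) If all the components are repelling, then $u^\e(t(\e),x)\to\int g\,d\mu$ for every $t(\e)\to\infty$.
\end{theorem}

For $b\equiv0$, these statements give the conclusions of Theorems 1.1 and 1.2 of \cite{FK} for smooth data satisfying (a)--(c). We do not treat \eqref{neu} with an accessible boundary. We also do not find the pre-exponential factor of $T_\e$, or a sharp constant in Theorem~\ref{t2}(b) when $b$ is not regular.

Here is the plan of the paper. In Section~\ref{s2}, we define the exponents by adding a large killing term to the spectral problem of \cite{FK}, and construct Lyapunov functions. In Section~\ref{s3}, we estimate the rate of exit through a given part of the boundary and prove Theorem~\ref{t2}. The scale $r=\e^{1/(q+1)}$ arises as follows. In the variable $z/\e$ the normal drift is $b/\e$, and the process avoids it by crossing the layer $z\asymp\e$ within a distance $r$ of $Z$. The cost of this confinement balances the cost of opposing the remaining drift when $r^q/\e=1/r$. Theorems~\ref{t1} and \ref{t4} are proved in Section~\ref{s4}, and Theorem~\ref{t3} in Section~\ref{s5}.

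We finish with related work. The results of \cite{FK} were extended to surfaces of lower dimension in \cite{FK2}, and to repelling hypersurfaces that separate the space by Koralov and Liu \cite{KL}, who also obtain exponential limit laws. In both papers the drift is tangent to the surfaces and the time scales are powers of $\e$. Exponents of this kind appeared earlier in \cite{BS}. For accessible boundaries, convergence to the solution of the degenerate problem is classical \cite{SV}, \cite{F85}, and Theorem~\ref{t1}(a) joins that situation to the one in \cite{FK}.

Several of our tools come from the exit problem for perturbed dynamical systems. The function $V$ is an analogue of the quasi-potential of \cite{FW}. For the exponential law and for quasi-stationary distributions in that problem, see \cite{Day}, \cite{DLLN}. In Section~\ref{s3} we use the logarithmic transformation as in \cite{EI}, perturbed test functions \cite{Ev}, the duality between subsolutions and intrinsic distances \cite{FS}, and an integration argument in the spirit of \cite{DV}.

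\section{The operators near the boundary and the exponents $\gamma_k$}\label{s2}

Fix a component $S$ and a small $\delta>0$. We call $S^\delta=\{0<z<\delta\}$ the layer of $S$. The letters $c,C$ denote positive constants independent of $\e$. The fields $v_0-b(y)\partial_z,v_1,\dots,v_d$ are tangent to $S$, so in the coordinates $(y,z)$ they have the form
\[
\big(w_i(y)+O(z),\ z\sigma_i(y)+O(z^2)\big),\qquad i=0,\dots,d.
\]
Put $\zeta=z/\e$, $s=\ln(1+\zeta)$, and $\rho(y)=\frac12\sum_{i\ge1}(\tilde v_iz)^2(y,0)>0$. Define an operator on $S\times\mathbb R$ by
\[
\A=w_0+\sigma_0\partial_s+\frac12\sum_{i=1}^d(w_i+\sigma_i\partial_s)^2 .
\]

\begin{lemma}\label{struct}
In the coordinates $(y,s)$ on the closed layer,
\[
L^\e=\A^\e+\frac{b(y)}{z+\e}\,\partial_s .
\]
The operators $\A$ and $\A^\e$ are elliptic, uniformly in $s$ and $\e$. The coefficients of $\A^\e-\A$ and their derivatives are $O(\omega)$, where $\omega=e^{-s}+\e e^s$. In the coordinates $(y,\zeta)$, the principal symbol of $L^\e$ converges, locally uniformly, to
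\begin{equation}\label{Q}
Q(p_y,p_\zeta)=\frac12\sum_{i=1}^d\big(\langle w_i(y),p_y\rangle+\zeta\sigma_i(y)p_\zeta\big)^2+\rho(y)p_\zeta^2\ \ge\ c\big(|p_y|^2+(1+\zeta^2)p_\zeta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The vectors $(w_i,\sigma_i)$, $i\ge1$, span $T_yS\times\mathbb R$. Indeed, a non-zero covector $(p_y,p_s)$ annihilating them has $p_s\ne0$ by (a). Then $\xi=(zp_y,p_s)$ satisfies $\langle v_i,\xi\rangle=O(z^2)$, which contradicts (b).

We have $z\partial_z=(1-e^{-s})\partial_s$ and $\e\partial_z=e^{-s}\partial_s$. Hence the principal symbols of $L$ and $\e^2\tilde L$ are at least $c(|p_y|^2+(1-e^{-s})^2p_s^2)$ and $ce^{-2s}p_s^2$, respectively. This gives uniform ellipticity. A smooth function of $(y,z)$ differs from its value at $z=0$ by $O(\e e^s)$, together with its derivatives in $(y,s)$. This gives the bound on $\A^\e-\A$. Finally, \eqref{Q} follows from $z\partial_z=\zeta\partial_\zeta$ and $\e\partial_z=\partial_\zeta$.
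\end{proof}

Note that $\omega$ and $\int\omega\,ds$ are bounded on the layer, uniformly in $\e$. Using the product metric on $S\times\mathbb R$, write $\A=\dv(a\nabla)+\beta\cdot\nabla$ and $a[\xi]=\langle a\xi,\xi\rangle$. Then
\begin{equation}\label{log}
e^{-u}\A e^u=\dv(a\nabla u)+a[\nabla u]+\beta\cdot\nabla u .
\end{equation}
For functions $\varphi$ on $S$, let $M(\theta)\varphi=e^{-\theta s}\A(e^{\theta s}\varphi)$. This is the operator of \cite[Lemma 2.2]{FK}. Suppose that $b\ge0$ on $S$, and let $\Lambda_N(\theta)$ be the top eigenvalue of $M(\theta)-Nb$, $N\ge1$.

\begin{lemma}\label{spec}
The function $\Lambda_N(\theta)$ is convex in $\theta$ and non-increasing in $N$. For $f\in H^1(S)$ with $\int_Sf^2=1$,
\begin{equation}\label{coerc}
\Lambda_N(\theta)+N\int_Sbf^2\ge c\,\theta^2-C\|f\|_{H^1}^2,
\end{equation}
where $c,C$ do not depend on $N,\theta,f$.
\end{lemma}

\begin{proof}
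Monotonicity follows from the maximum principle. If $\varphi>0$ is the top eigenfunction and $u=\ln\varphi+\theta s$, then \eqref{log} equals $\Lambda_N(\theta)+Nb$. Since \eqref{log} is convex in $u$, averaging two such functions $u$ gives a positive supersolution for the averaged $\theta$. This proves convexity. To get \eqref{coerc}, multiply \eqref{log} by $f^2$, integrate by parts over $S$, and use the Cauchy--Schwarz inequality and $|\nabla u|\ge|\theta|$.
\end{proof}

In particular, $\Lambda_N(\theta)\to\infty$ as $|\theta|\to\infty$. If $b\equiv0$ on $S$, then $\Lambda_N=\Lambda$ does not depend on $N$, and $\Lambda(0)=0$. The assumption $\gamma\ne0$ means that $\Lambda'(0)\ne0$, and $\gamma=\gamma(N)$ is the non-zero root of $\Lambda$. If $b\not\equiv0$, then $\Lambda_N(0)<0$, so $\Lambda_N$ has a unique negative root $\gamma(N)$. It is non-increasing in $N$, and we define
\[
\gamma=\lim_{N\to\infty}\gamma(N)\in[-\infty,0).
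\]
In this limit, the potential $-Nb$ plays the role of a Dirichlet condition outside the zero set of $b$.

\begin{lemma}\label{lyap}
(a) Let $S$ be repelling and $\theta\in(\gamma,0)$. For some $\delta,c>0$ and all small $\e\ge0$, there are smooth functions $G^\e\asymp(z+\e)^\theta$ on $S^\delta$ such that $L^\e G^\e\le-cG^\e$. They have the form $\varphi(y)(z+\e)^\theta$ for $z\ge C\e$. For $\e>0$, they are smooth up to $S$, and $\partial_zG^\e\le0$ on $S$.

(b) If $S$ is attracting and $\theta\in(0,\gamma)$, then $L(\varphi z^\theta)\le-c\,\varphi z^\theta$ near $S$ for some smooth $\varphi(y)>0$.
\end{lemma}

\begin{proof}
Choose $N$ with $\Lambda_N(\theta)<0$, and let $\varphi>0$ be the corresponding eigenfunction. For $G_1=\varphi e^{\theta s}$, Lemma~\ref{struct} gives
\[
L^\e G_1/G_1=\Lambda_N(\theta)+\Big(N+\frac\theta{z+\e}\Big)b+O(\omega).
\]
The same formula holds for $\e=0$, with $\varphi z^\theta$ in place of $G_1$ and $O(z)$ in place of $O(\omega)$. This proves (b), and (a) for $\e=0$. For $\e>0$, it gives $L^\e G_1\le-cG_1$ when $z\le\delta$ and $s\ge s_1$, with a fixed $s_1$.

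Let $4c_1=\min_{s=s_1}G_1$, and take $s_2>s_1$ with $\max_{s=s_2}G_1\le c_1/8$. Put $G_2=c_1(1-\frac12e^{K(s-s_2)})$ for $0\le s\le s_2$. Since $b\ge0$ and $G_2$ decreases, $L^\e G_2\le-cG_2$ for a large fixed $K$.

Let $F$ be a smooth, concave, non-decreasing function of two positive variables that is homogeneous of degree one and equals their minimum when their ratio is outside $(1/2,2)$. By concavity and Euler's identity, $L^\e F(G_1,G_2)\le-cF(G_1,G_2)$ for $s_1\le s\le s_2$. The function $F(G_1,G_2)$ equals $G_2$ near $s=s_1$ and $G_1$ near $s=s_2$. Extend it by $G_2$ and $G_1$, respectively, and multiply by $\e^\theta$.
\end{proof}

It follows that $X_t$ does not reach a repelling component. It does not reach an attracting one either, since there $\ln z(X_t)$ has bounded drift and diffusion coefficients. In case (a), we also have $L^\e\ln G^\e\le-c$. Therefore, for the process reflected along $n$ (with no reflection if $\e=0$),
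\begin{equation}\label{ret}
\text{the mean time to reach }\{z=\delta\}\text{ from }(y,z)\text{ is at most }C(1+|\ln(z+\e)|).
\end{equation}

For components with tangent drift we use the following results of \cite{FK}, which involve only the coefficients near $S$. Here $X^\e_t$ is reflected along $n$, and $\tau^\e(A)$ is its hitting time of $A$. The surface $\Gamma$ is $\{\varphi(y)^{1/\gamma}z=\varkappa\}$, where $M(\gamma)\varphi=0$, $\varphi>0$, and $\varkappa>0$ is small.

\begin{lemma}[{\cite[Section 3]{FK}}]\label{known}
Let $b\equiv0$ on $S$.

(a) The law of the exit point from $S^\delta$, conditioned on exit through $S$, converges weakly to a measure $\nu$. The limit depends neither on $\delta$ nor on the initial point, and the convergence is locally uniform in that point. If $\gamma<0$, the probability of the condition is $O(\e^{-\gamma})$.

If $\gamma>0$, the following also hold.

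(b) $\PP_x(\tau^\e(S)<\tau^\e(\Gamma))\to1$ as $z(x),\e\downarrow0$, and $\E_x\tau^\e(S\cup\Gamma)\le C|\ln\e|$ for $x$ between $S$ and $\Gamma$.

(c) Uniformly in $x\in S$, $\E_x\tau^\e(\Gamma)\le C\e^{-\gamma}$, and the law of $X^\e_{\tau^\e(\Gamma)}$ converges weakly to a measure $\tilde\nu$ independent of $x$.

(d) If $1\ll t(\e)\ll\e^{-\gamma}$, then $\E_xg(X^\e_{t(\e)})\to\int_Sg\,d\pi$ as $z(x),\e\downarrow0$.
\end{lemma}

In \cite{FK}, part (a) is Lemma 3.3 (see its proof and Section 1 there for the conditioned form) together with Lemma 3.11. Part (b) is Lemmas 3.6 and 3.7, part (c) is Lemmas 3.4 and 3.9, and part (d) is Lemma 3.10.

\section{Exit of the process $X^\e_t$ through a repelling boundary}\label{s3}

In this section all the components are repelling. For a Borel set $A\subseteq\partial D$, define the rate of exit through $A$ by
\[
\lambda^\e(A)=\nu^\e(A)/T_\e,\qquad\text{so that}\quad \lambda^\e(\partial D)=1/T_\e .
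\]
Fix $\delta$ so small that \eqref{ret} holds for each component and $x_0$ lies outside the layers. For $A\subseteq S$, let $h_A(x)$ be the probability that $X^\e_t$, started at $x\in S^\delta$, leaves $S^\delta$ through $A$. We use the Harnack inequality and the Schauder estimates \cite{GT} without further reference.

\subsection{Reduction to estimates in one layer}

\begin{lemma}\label{red}
(a) If $f\in C^2(\overline D)$, $f\ge0$, $f\ge1$ on $A$, and $f(x_0)=0$, then $\lambda^\e(A)\le\sup_DL^\e f$.

(b) We have $\lambda^\e(A)\asymp h_A(x)$, uniformly in $A\subseteq S$ and in $x$ from a compact subset of $S^\delta$. The normalized restriction of $\nu^\e$ to $S$ is a mixture of the measures $A\mapsto h_A(x)/h_S(x)$ with $z(x)=\delta/2$.
\end{lemma}

\begin{proof}
Part (a) follows from Dynkin's formula. For (b), split the trajectory up to time $\tau^\e$ into cycles. A cycle starts outside the layers, continues until $z=\delta/2$ in some layer, and ends upon exit from that layer.

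By ellipticity inside $D$ and \eqref{ret}, the mean duration of a cycle lies between two positive constants, whatever its starting point. The cycle reaches $z=\delta/2$ in the layer of $S$ with probability at least $c$. By the Harnack inequality, it ends in $A$ with probability $\asymp h_A(x)$. Thus, if $n_\e$ is the mean number of cycles, then $T_\e\asymp n_\e$ and $\nu^\e(A)\asymp n_\e h_A(x)$. The same decomposition gives the last statement.
\end{proof}

\subsection{Power bounds for an arbitrary zero set}

\begin{lemma}\label{power}
For each $\theta\in(\gamma,0)$, we have $\lambda^\e(S)\le C_\theta\e^{-\theta}$. If $\gamma>-\infty$, then $\lambda^\e(S)\ge c\,\e^{-\gamma}$. Moreover, $\gamma>-\infty$ if and only if some non-zero $f\in H^1(S)$ vanishes almost everywhere on $\{b>0\}$.
\end{lemma}

\begin{proof}
For the upper bound, apply Lemma~\ref{red}(a) to $C\e^{-\theta}G^\e$, multiplied by a fixed cutoff function equal to one near $S$.

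Now let $\gamma>-\infty$. The zero set of $b$ may be irregular, so we will integrate the equation for $\ln h_S$ against a weight that concentrates on this set. Take $\theta=\gamma(N)\in[\gamma,\gamma(1)]$. The constants below do not depend on $N$. Let $\varphi,\varphi^*>0$ lie in the kernels of $M(\theta)-Nb$ and of its adjoint, with $\int_S\varphi\varphi^*=1$. Put
\[
u=\ln\varphi+\theta s,\quad u^*=\ln\varphi^*-\theta s,\quad \Pi=\varphi\varphi^*,\quad J=\Pi\,(a\nabla u-a\nabla u^*+\beta).
\]
The field $J$ does not depend on $s$. Since $\A e^u=Nbe^u$ and $\A^*e^{u^*}=Nbe^{u^*}$, we have $\dv J=e^{u^*}\A e^u-e^u\A^*e^{u^*}=0$. Hence, by \eqref{log}, every smooth $w$ satisfies
\begin{equation}\label{ident}
\Pi\,e^{-w}\A e^w=\dv(\Pi a\nabla w+wJ)+\Pi\,\big(a[\nabla w-\nabla u]-a[\nabla u]\big).
\end{equation}
Let $j$ be the integral over $S$ of the $s$-component of $J$. Integrate \eqref{ident} with $w=u$ over $S$, and do the same for $\A^*$ and $u^*$. This gives
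\begin{equation}\label{energy}
\theta j=\int_S\Pi\,(a[\nabla u]+Nb)=\int_S\Pi\,(a[\nabla u^*]+Nb+\dv\beta).
\end{equation}
Let $Y=1+|\nabla u|+|\nabla u^*|$. By \eqref{energy}, $\int_S\Pi Y^2\le C(1+|j|)$ and $\theta j\ge c\theta^2$. By the definition of $J$, $\int_S|J|\le C(\int_S\Pi Y^2)^{1/2}$. Consequently,
\begin{equation}\label{bounds}
\int_S\Pi Y^2\le C,\qquad\int_S|J|\le C,\qquad\int_S\Pi b\le C/N,\qquad j\le-c.
\end{equation}

Take $w=\ln h_S$ and $\xi=\nabla w-\nabla u$ in the region $0\le s\le s_*$, where $s_*$ corresponds to $z=\delta/2$. Let $a^\e$ be the leading matrix of $\A^\e$. From $L^\e e^w=0$, \eqref{ident}, Lemma~\ref{struct}, and $|\nabla\Pi|\le\Pi Y$, we obtain
\[
0=\dv(\Pi a^\e\nabla w+wJ)+\Pi\,(a^\e[\xi]-a[\nabla u])+O\big(\omega\Pi Y(|\xi|+Y)\big)+\frac{\Pi b}{z+\e}\,\partial_sw .
\]
The term $a^\e[\xi]\ge c|\xi|^2$ absorbs the error that is linear in $|\xi|$. Thus
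\[
\dv(\Pi a^\e\nabla w+wJ)\le\Pi a[\nabla u]+C\omega\Pi Y^2+C_\e\Pi b,
\]
where $C_\e$ depends on $\e$ but not on $N$.

Integrate this inequality over $S\times[0,s_*]$. At $s=0$, we have $w=0$ and $\partial_sw\le0$, so the outward flux there is non-negative. At $s=s_*$, interior estimates give $|\nabla w|\le C$ and $|w-w(x_*)|\le C$, where $x_*$ is a fixed point with $z=\delta/2$. Using \eqref{energy} and \eqref{bounds}, we get
\[
j\,w(x_*)\le\theta js_*+C+C_\e/N .
\]
Divide by $j<0$ and let $N\to\infty$, keeping $\e$ fixed. The result is $h_S(x_*)\ge ce^{\gamma s_*}\asymp\e^{-\gamma}$, and Lemma~\ref{red}(b) gives the lower bound.

Finally, by \eqref{bounds}, the functions $\sqrt\Pi$ are bounded in $H^1(S)$. Any of their $L^2$ limit points $f$, as $N\to\infty$, lies in $H^1(S)$ and satisfies $\int f^2=1$, $\int bf^2=0$. Conversely, given such an $f$, inequality \eqref{coerc} shows that $\gamma(N)$ is bounded.
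\end{proof}

\subsection{Bounds in terms of the order of vanishing}

Let $l\ge0$ be an integer, let $r=\e^{1/(l+1)}$, and suppose that $q(y_1)\ge l$. Put $r(s)=(\e e^s)^{1/(l+1)}$. In a ball of radius $O(r(s))$ around $(y_1,s)$, the drift $b/(z+\e)$ is $O(1/r(s))$. After this ball is rescaled to unit size, the equation $L^\e h=0$ is uniformly elliptic with bounded coefficients. The Harnack inequality therefore holds on this scale with a uniform constant.

The segment over $y_1$ from the level $s_1$ to $z=\delta/2$ is covered by a chain of at most $C\int_{s_1}^\infty ds/r(s)$ such balls. By Lemma~\ref{red}(b), in the coordinates $(y,\zeta)$ and for open non-empty $U\subseteq S$,
\begin{equation}\label{chain}
r\ln\lambda^\e(U)\ge r\ln h_U(y_1,\zeta)-C(1+\zeta)^{-1/(l+1)},\qquad r\le\zeta\le\delta/(2\e).
\end{equation}
The same rescaling applies in a half-ball at $(y_1,0)$. If $y_1\in U$, then $h_U=1$ on its flat side for small $\e$, and hence
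\begin{equation}\label{start}
h_U(y_1,r)\ge c .
\end{equation}

\begin{lemma}\label{order}
Let $r=\e^{1/(l+1)}$. If $q(y_0)\ge l$, then $\lambda^\e(U)\ge e^{-C/r}$ for every neighborhood $U\subseteq S$ of $y_0$ and all small $\e$. If $q(y_0)=l$, then $\lambda^\e(U)\le e^{-c/r}$ for some neighborhood $U$ and all small $\e$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{chain} and \eqref{start}.

Let $q(y_0)=l$, and use a chart around $y_0$. For $y$ near $y_0$, the function $\xi\mapsto r^{-l}b(y+r\xi)$ on the unit ball is, up to $O(r)$, a polynomial of degree $l$ whose norm is bounded from below. Hence the ball of radius $r$ around $y$ contains a ball of radius $cr$ on which $b\ge cr^l$. Define
\[
b_r(y)=\min\Big\{1,\ \inf_{y'\in S}\big(r^{-l}b(y')+\dist(y,y')/r\big)\Big\}.
\]
This function has Lipschitz constant at most $1/r$ and satisfies $0\le b_r\le r^{-l}b$. It is bounded from below on the concentric halves of the balls just found.

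Let $k$ solve $k-r^2M(0)k=b_r$ on $S$. Then $0\le k\le1$, and the Schauder estimates on the scale $r$ give $r|\nabla k|+r^2|\nabla^2k|\le C$. Also, $k(y)=\E_y\int_0^\infty e^{-t}b_r(Y_{r^2t})\,dt$, where $Y_t$ is the non-degenerate diffusion on $S$ generated by $M(0)$. Therefore $k\ge c_0>0$ in a fixed neighborhood of $y_0$.

Put $F_0=\zeta+|y-y_0|^2$ and $F=F_0+rk(y)$, and consider the region $F_0\le4\varkappa$ with a small fixed $\varkappa$. There, the coefficients of $L^\e$ acting on functions of $y$ differ from those of $M(0)$ by $O(\e)$. Since $\e=r^{l+1}\le r$,
\[
L^\e F\ge\frac b\e+\frac{k-b_r}r-C\ge\frac{c_0}{2r},\qquad|\nabla_{y,\zeta}F|\le C .
\]
Thus $L^\e e^{-\eta F/r}\le0$ for a small fixed $\eta>0$.

Let $f=\vartheta(F_0)e^{-\eta(F-2\varkappa)/r}$, where the cutoff $\vartheta$ equals one on $[0,3\varkappa]$ and zero on $[4\varkappa,\infty)$. Then $f\ge1$ on $U=\{y\in S:|y-y_0|^2<\varkappa\}$, and $L^\e f\le C\e^{-2}e^{-\eta\varkappa/r}$. Now apply Lemma~\ref{red}(a).
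\end{proof}

\subsection{The quasi-potential}

Let $b$ be regular, and put $r=\e^{1/(q+1)}$. Fix a component $Z_0\subseteq S$ of $Z$. In a tubular neighborhood of $Z_0$ in $S$, write $y=(y',y'')$, where $y'\in Z_0$ and $y''$ is a normal vector. The limit
\[
B(y',\xi)=\lim_{t\downarrow0}t^{-q}b(y',t\xi)
\]
is a homogeneous polynomial in $\xi$, and $B\ge c|\xi|^q$. At a point $\x=(y',\zeta)\in Z_0\times[0,\infty)$, write the argument of the form \eqref{Q} as $(p,p'')$, where $p=(p',p_\zeta)$ is dual to $\x$ and $p''$ is dual to $y''$. Define
\[
\widehat Q(p)=\min_{p''}Q(p,p''),\qquad\kappa(y')=\text{the lowest eigenvalue of }-Q(0,\partial_\xi)+B(y',\xi).
\]
This Schr\"odinger operator acts on the whole normal space and does not depend on $\zeta$. By the variational principle, $\kappa$ is positive and continuous. If $q=0$, there are no normal variables, $\widehat Q=Q$, and $\kappa=B=b$. Let
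\[
H(\x,p)=\widehat Q(p)-\kappa(y')\,p_\zeta^{2/(q+2)},\qquad\K(\x)=\{p:\ p_\zeta\ge0,\ H(\x,p)\le0\}.
\]
The function $H$ is convex in $p$. The sets $\K(\x)$ are compact and convex, depend continuously on $\x$, and contain zero. For bounded $\zeta$, they contain a ball of fixed radius around $(0,c)$, if $c$ is small.

For a Lipschitz curve $\phi:[0,1]\to Z_0\times[0,\infty)$ and for $y\in Z_0$, put
\begin{equation}\label{defV}
\begin{gathered}
I(\phi)=\int_0^1\max_{p\in\K(\phi_t)}\langle-p,\dot\phi_t\rangle\,dt,\\
V_R(y)=\inf\{I(\phi):\ \phi_0\in Z_0\times\{R\},\ \phi_1=(y,0)\},\qquad V(y)=\lim_{R\to\infty}V_R(y).
\end{gathered}
\end{equation}
The functions $V_R$ are positive, non-decreasing in $R$, and Lipschitz uniformly in $R$. By \eqref{Q}, $p_\zeta\le C(1+\zeta^2)^{-(q+2)/(2q+2)}$ on $\K(\x)$. This bound is integrable in $\zeta$, so vertical curves show that $V$ is finite.

\medskip\noindent
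REMARK. For $q=0$, $I$ is the parametrization-free form of the Freidlin--Wentzell action for the diffusion with symbol $Q$ and drift $b\,\partial_\zeta$. If $Z_0$ is a single point $y$, then $\K$ is an interval, and
\begin{equation}\label{expl}
V(y)=\int_0^\infty\Big(\frac{\kappa(y)}{\alpha_0\zeta^2+\rho(y)}\Big)^{\frac{q+2}{2q+2}}d\zeta,\qquad\alpha_0=\min_{p_y}\frac12\sum_{i=1}^d\big(\langle w_i(y),p_y\rangle+\sigma_i(y)\big)^2 .
\end{equation}

Call a locally Lipschitz function $\Phi$ on $Z_0\times[0,\infty)$ \emph{admissible} if $\nabla\Phi(\x)\in\K(\x)$ almost everywhere.

\begin{lemma}\label{dual}
On $Z_0\times[0,R]$, every admissible function is a uniform limit of smooth functions $\Phi$ with $\partial_\zeta\Phi>0$ and $H(\x,\nabla\Phi)<0$. Moreover,
\[
V_R(y)=\max_{\Phi\ \mathrm{admissible}}\Big(\min_{Z_0}\Phi(\cdot,R)-\Phi(y,0)\Big).
\]
\end{lemma}

\begin{proof}
Shift the given function slightly in $\zeta$ and mollify it. By convexity and continuity of $\K$, the resulting gradient is arbitrarily close to $\K(\x)$. A convex combination with a small weight on the function $c\zeta$ then has its gradient in the interior of $\K(\x)$. This proves the first statement.

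By this approximation, $\Phi(\phi_0)-\Phi(\phi_1)\le I(\phi)$ for every admissible $\Phi$ and every curve $\phi$. So the maximum is at most $V_R(y)$.

Conversely, let $\Phi(\x)$ be the infimum of $I$ over curves from $\x$ to $(y,0)$. This function is locally Lipschitz. At a point of differentiability, the triangle inequality gives $\langle-\nabla\Phi,v\rangle\le\max_{p\in\K(\x)}\langle-p,v\rangle$ for all $v$. Hence $\Phi$ is admissible, and it gives the value $V_R(y)$.
\end{proof}

The next two lemmas rest on the following computation. Let $\Phi(\x)$ and $\chi(\x,\xi)$ be smooth, and put $\xi=y''/r$. Since $r/\e=r^{-q}$, Lemma~\ref{struct} gives
\begin{equation}\label{wkb}
r^2e^{\Phi/r}L^\e\big(e^{-\Phi/r}\chi\big)=\HH_{\x,\nabla\Phi}\,\chi+o(1),\qquad\HH_{\x,p}=Q(-p,\partial_\xi)-p_\zeta B(y',\xi),
\end{equation}
uniformly for bounded $(\x,\xi)$. Completing the square, we see that conjugation by the exponential of a linear function of $\xi$ turns $\HH_{\x,p}$ into
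\begin{equation}\label{conj}
\widehat Q(p)+Q(0,\partial_\xi)-p_\zeta B(y',\xi).
\end{equation}
For $p_\zeta>0$, scaling in $\xi$ shows that the top eigenvalue of \eqref{conj} is $H(\x,p)$.

\begin{lemma}\label{upper}
For $y_0\in Z_0$ and $R,\eta>0$, there is a neighborhood $U\subseteq S$ of $y_0$ such that $\limsup_{\e\downarrow0}r\ln\lambda^\e(U)\le-V_R(y_0)+2\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dual}, there is a smooth $\Phi$ on $Z_0\times[0,R]$ with
\[
\partial_\zeta\Phi>0,\qquad H(\x,\nabla\Phi)<0,\qquad\Phi(y_0,0)=0,\qquad\Phi(\cdot,R)>V_R(y_0)-\eta .
\]
If $q=0$, put $f_0=e^{-\Phi/r}$. Then $L^\e f_0\le0$ by \eqref{wkb}.

Let $q>0$. Fix $\x$ and write $\HH=\HH_{\x,\nabla\Phi(\x)}$. The ground state of \eqref{conj} decays, with its derivatives, faster than any exponential. It therefore gives a rapidly decreasing $\chi_1>0$ with $\HH\chi_1=H\chi_1<0$. Also, $\HH1\le C-c|\xi|^q$. Hence, for large $t$, the function $\chi=1+t\chi_1$ satisfies
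\begin{equation}\label{corr}
\HH\chi\le-c(1+|\xi|^q).
\end{equation}
This inequality, with a smaller $c$, survives cutting off $\chi_1$ far from the origin. It then survives small changes of $\x$. Since $\HH$ acts only in $\xi$, a partition of unity in $\x$ gives a smooth $\chi(\x,\xi)\ge1$ that satisfies \eqref{corr} for all $\x\in Z_0\times[0,R]$ and equals one for large $|\xi|$.

Choose a smooth $\Psi(y)\ge0$ that vanishes near $Z_0$ and satisfies $\Phi+\Psi>V_R(y_0)$ near the boundary of the tubular neighborhood. Put $f_0=e^{-(\Phi+\Psi)/r}\chi$. If $K$ is a large constant, then for $|y''|\ge Kr$ we have $\chi=1$ and
\[
r^2L^\e f_0/f_0\le C-r^{-q}\,b\,\partial_\zeta\Phi\le C-cK^q<0 .
\]
For $|y''|\le Kr$ and small $\e$, we have $L^\e f_0<0$ by \eqref{wkb} and \eqref{corr}.

In both cases, let $f=\vartheta(y,\zeta)e^{\eta/r}f_0$. The fixed cutoff $\vartheta$ equals one near $(y_0,0)$ and vanishes near $\zeta=R$ and near the boundary of the tubular neighborhood. We choose it to vary only where $\Phi+\Psi>V_R(y_0)-\eta$, with $\Psi=0$ if $q=0$. Then $f\ge1$ on a fixed neighborhood $U$ of $y_0$, and $L^\e f\le C\e^{-2}e^{(2\eta-V_R(y_0))/r}$. Lemma~\ref{red}(a) completes the proof.
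\end{proof}

\begin{lemma}\label{lower}
If $U\subseteq S$ is open and $y_0\in U\cap Z_0$, then $\liminf_{\e\downarrow0}r\ln\lambda^\e(U)\ge-V(y_0)$.
\end{lemma}

\begin{proof}
Put $w^\e(y',\zeta)=-r\ln h_U(y',\zeta+r)$ on $Z_0\times[0,R]$, where $R$ is arbitrary. The Harnack inequality on the scale $r$ gives $|w^\e(\x)-w^\e(\x')|\le C_R(\dist(\x,\x')+r)$. By \eqref{start}, $w^\e(y_0,0)\to0$. Hence every sequence $\e\downarrow0$ has a subsequence along which $w^\e\to w$ locally uniformly on $Z_0\times[0,\infty)$, where $w$ is locally Lipschitz and $w(y_0,0)=0$. By the Harnack inequality again,
\begin{equation}\label{conv}
-r\ln h_U(y',r\xi,\zeta)\to w(y',\zeta)\qquad\text{locally uniformly in $\xi$ and $\zeta>0$.}
\end{equation}

We claim that $w$ is admissible. Suppose that $w$ is differentiable at a point $\x_1$ with $\zeta>0$, and that $p=\nabla w(\x_1)\notin\K(\x_1)$. Write $\HH=\HH_{\x_1,p}$. If $q=0$, then $\HH$ is a positive number, and we take $\chi=1$.

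If $q>0$, then the top Dirichlet eigenvalue $\Lambda$ of $\HH$ in a large ball $|\xi|\le K$ is positive. Indeed, by \eqref{conj}, for $p_\zeta>0$ it tends to $H(\x_1,p)>0$ as $K\to\infty$. For $p_\zeta\le0$, it is at least $\widehat Q(p)-CK^{-2}$, and $\widehat Q(p)>0$ because $p\ne0$. Let $\chi_0$ be the positive eigenfunction, and let $\chi=\chi_0+t\chi_0^2$. For small $t>0$, by the Hopf lemma,
\[
\HH\chi=\Lambda\chi_0+2t\,Q(0,\nabla\chi_0)+O(t\chi_0^2)>0\qquad\text{on the closed ball.}
\]

In local coordinates near $\x_1$, set
\[
\Phi(\x)=w(\x_1)+\langle p,\x-\x_1\rangle+\frac\eta\varkappa|\x-\x_1|^2-\frac{\eta\varkappa}4 .
\]
For $|\x-\x_1|\le\varkappa$, we have $|\nabla\Phi-p|\le2\eta$. Choose $\eta$ small, and then $\varkappa$ small. Then $\Phi\ge w+\eta\varkappa/4$ on the sphere $|\x-\x_1|=\varkappa$. By \eqref{wkb}, $f=e^{-\Phi/r}\chi(y''/r)$ satisfies $L^\e f>0$ in the region $|\x-\x_1|\le\varkappa$, $|y''|\le Kr$, for small $\e$.

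On the boundary of this region we have $f\le h_U$, by \eqref{conv} and because $\chi=0$ for $|\xi|=K$. By the maximum principle, $f\le h_U$ at the center. In the limit, $\Phi(\x_1)\ge w(\x_1)$, which is false. The claim is proved.

By Lemma~\ref{dual}, there is $y_1\in Z_0$ with $w(y_1,R)\le V_R(y_0)$. Along the subsequence, \eqref{chain} gives
\[
\liminf r\ln\lambda^\e(U)\ge-V_R(y_0)-C(1+R)^{-1/(q+1)},
\]
where $C$ does not depend on $R$. It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Recall that $T_\e=1/\lambda^\e(\partial D)$ and $\nu^\e(A)=\lambda^\e(A)/\lambda^\e(\partial D)$.

The first two statements of (a) follow from Lemma~\ref{power}. The last one follows from Lemmas~\ref{power}, \ref{red}(b), and \ref{known}(a).

For (b), let $F\subseteq\partial D$ be closed, with $l=\max_Fq(y)<\infty$. Lemma~\ref{order} and a finite covering give $\lambda^\e(F)\le\exp(-c\e^{-1/(l+1)})$. The same lemma gives $\lambda^\e(\partial D)\ge\exp(-C\e^{-1/(l'+1)})$ for every integer $0\le l'\le q$. These bounds, and $T_\e\to\infty$, give the statements on $T_\e$. If $F\cap Z=\emptyset$, then $l<q$, and taking $l'=l+1$ shows that $\nu^\e(F)\to0$.

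For (c), Lemma~\ref{lower} gives the large deviation lower bound for $\lambda^\e$, with rate function $V$ extended by $+\infty$ outside $Z$. The upper bound for closed sets follows by a finite covering, using Lemma~\ref{upper} at the points of $Z$ and Lemma~\ref{order} elsewhere. Applying both bounds to $\partial D$ gives $r\ln T_\e\to V_*$. Normalization then gives the statement on $\nu^\e$.
\end{proof}

\section{Metastable distributions and the limits of solutions}\label{s4}

The solution of \eqref{dir} is
\[
u^\e(t,x)=\E_x\big(g(X^\e_t);\tau^\e>t\big)+\E_x\big(\psi(X^\e_{\tau^\e});\tau^\e\le t\big),
\]
and the solution of \eqref{neu} is $\E_xg(X^\e_t)$ for the reflected process. By interior parabolic estimates, the functions $u^\e(t,\cdot)$, $t\ge1$, are locally equicontinuous in $D$. So it is enough to prove pointwise convergence. We also recall that the process $X^\e_t$ without reflection converges to $X_t$ in probability, uniformly on finite time intervals.

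\subsection{The case when some component is not repelling}

\begin{lemma}\label{unp}
Suppose that some component is not repelling, and let $x\in D$. Almost surely, either $\tau<\infty$, or $X_t$ approaches an attracting component as $t\to\infty$. Moreover, $\tau$ almost surely equals the exit time $\tau'$ from $\overline D$. The functions $p^x_k$, $k\le\overline m$, are positive and continuous.
\end{lemma}

\begin{proof}
Let $S$ be accessible. By (a) and (b), a controlled trajectory from any point of $D\cup S$ can come arbitrarily close to a point of $S$ where $b<0$. It can then follow $v_0$ out of $\overline D$. By the support theorem \cite{SV}, $\PP_x(\tau'<\infty)>0$ on $D\cup S$. The function $\PP_x(\tau'<T)$ is lower semicontinuous in $x$, so it is bounded from below on the closed layer of $S$ for some $T$. Hence $X_t$ cannot stay in this layer forever. By \eqref{ret}, the same is true for a repelling layer.

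Let $S$ be attracting. By Lemma~\ref{lyap}(b), the process started at $(y,z)$ stays in the layer with probability at least $1-Cz^\theta$, and it approaches $S$ almost surely on that event. Thus $p^x_k>0$ for $k\le\overline m$. These functions are $L$-harmonic, and hence continuous.

We see that the event in the first statement has probability at least $c$ for all starting points outside the layers. By L\'evy's zero-one law, on its complement the process eventually stays in one layer. By the above, the complement has probability zero.

To prove that $\tau=\tau'$, let $f$ be a smooth function that is positive in $D$, is negative outside $\overline D$, and has a non-zero gradient on $\partial D$. The solutions $X^x_t$ form a flow of diffeomorphisms \cite{Ku}, so $F_T(x)=\min_{t\le T}f(X^x_t)$ is almost surely locally Lipschitz. If $F_T(x)=0$ and $F_T$ is differentiable at $x$, then $\nabla F_T(x)=\nabla_xf(X^x_t)\ne0$, where $t$ is a minimizing time. But the gradient of a Lipschitz function vanishes almost everywhere on a level set. So $\{F_T=0\}$ has Lebesgue measure zero.

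If $\tau<\tau'$, then $F_T(x)=0$ for some rational $T$. By Fubini's theorem, $\PP_x(\tau<\tau')=0$ for almost all $x\in D$. The process killed on $\partial D$ has a transition density, so $\PP_x(t<\tau<\tau')=0$ for all $x\in D$ and $t>0$. Now let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(a)]
Since $\tau=\tau'$, the pair $(\tau^\e,X^\e_{\tau^\e})$ converges to $(\tau,X_\tau)$ in probability on the event $\{\tau<\infty\}$. This gives the first term of the limit.

Now consider the event that $X_t$ stays in $D$ and approaches $S_k$, $k\le\overline m$. Take $T$ large and then $\e$ small. Outside an event of small probability, $\tau^\e>T$, and $X^\e_T$ lies in a fixed compact subset of a prescribed thin layer of $S_k$. Apply the Markov property at time $T$. By Lemma~\ref{known}(b), with probability close to one the process then reaches $S_k$ before the corresponding surface $\Gamma_k$.

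If $t(\e)\gg|\ln\e|$, parts (a) and (b) of Lemma~\ref{known} give the term $p^x_k\int\psi\,d\nu_k$.

Let $1\ll t(\e)\ll|\ln\e|$. To reach $S_k$, the coordinate $s$ must change by $(1+o(1))|\ln\e|$. Its drift and diffusion coefficients are bounded by Lemma~\ref{struct}, since $b\equiv0$ on $S_k$. Thus $\tau^\e>t(\e)$ with probability close to one, and Lemma~\ref{known}(d) gives the term $p^x_k\int g\,d\pi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}(a)]
We follow the scheme of \cite[Section 5]{FK}. Now $\tau=\infty$, so $\sum_{k\le\overline m}p^x_k=1$. For $l=\overline m$, the Markov property at a large fixed time and Lemma~\ref{known}(d) give the result, as above, with $p^{x,l}_k=p^x_k$.

Let $\mathcal S=S_1\cup\dots\cup S_{\overline m}$. By \eqref{ret} and Lemma~\ref{known}(b), the reflected process reaches the union of $\mathcal S$ and a fixed compact subset of $D$ in mean time $O(|\ln\e|)$, from any point of $\overline D$. On this compact set, apply Theorem~\ref{t1}(a) with $g=0$ and $\psi=1_{S_k}$. We conclude that $\mathcal S$ is reached by time $\ln^2\e$ with probability tending to one, uniformly on $\overline D$. Moreover, the first component of $\mathcal S$ reached from $x\in D$ is $S_k$ with probability tending to $p^x_k$, locally uniformly in $x$.

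After an arrival at $S_j$, wait until the process reaches $\Gamma_j$, and record the next component of $\mathcal S$ that it visits. By Lemma~\ref{known}(c), the recorded indices converge, in the sense of finite-dimensional distributions, to a Markov chain. Its initial distribution is $(p^x_k)$, and its transition probabilities are $\int p^{x'}_k\,d\tilde\nu_j(x')>0$. Let $p^{x,l}_k$ be the probability that this chain first enters $\{1,\dots,l\}$ at $k$.

Let $l<\overline m$ and $\e^{-\gamma_{l+1}}\ll t(\e)\ll\e^{-\gamma_l}$. The number of steps before the entrance is bounded in probability, and each step takes time $O(\e^{-\gamma_{l+1}})$ in probability. So $S_1\cup\dots\cup S_l$ is reached before $t(\e)/2$ with probability tending to one. Lemma~\ref{known}(d) holds for every choice of time in its range, and hence uniformly over $[t(\e)/2,t(\e)]$. The strong Markov property gives the stated limit.

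Finally, let $\max(\gamma_2,0)<\gamma'<\gamma_1$ and $t_1=\e^{-\gamma'}$. The same argument gives $u^\e(t_1,x)\to\int g\,d\pi_1$, now uniformly in $x\in\overline D$. By the maximum principle, the same limit holds at all later times.
\end{proof}

\subsection{The case when every component is repelling}

Cut off the functions from Lemma~\ref{lyap}(a) and add them up. We get functions $G^\e\ge0$ that are locally bounded in $D$ uniformly in $\e$, tend to infinity as $z,\e\downarrow0$, and satisfy
\begin{equation}\label{glob}
L^\e G^\e\le-cG^\e+C\ \text{ in }D\quad(\e\ge0),\qquad\partial G^\e/\partial n\le0\ \text{ on }\partial D\quad(\e>0).
\end{equation}
For $\e=0$, this is the criterion for positive recurrence of a non-degenerate diffusion in $D$ \cite[Chapters 3 and 4]{Kh}. Thus $X_t$ has a unique invariant probability measure $\mu$ on $D$. Its law converges to $\mu$ in total variation, locally uniformly in the initial point.

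Call a family of probability measures $\eta^\e$ on $\overline D$ \emph{interior} if all its limit points, as $\e\downarrow0$, are concentrated on $D$. For such a family, $\PP_{\eta^\e}(\tau^\e\le T)\to0$ for each $T$. Let $f^\e$ be uniformly bounded and locally equicontinuous in $D$. The convergence of $X^\e_T$ to $X_T$ gives, for the stopped or the reflected process,
\begin{equation}\label{mix}
\lim_{T\to\infty}\limsup_{\e\downarrow0}\Big|\E_{\eta^\e}f^\e(X^\e_T)-\int f^\e d\mu\Big|=0 .
\end{equation}
Here $\eta^\e$ and $f^\e$ may depend on $T$, provided that the assumptions hold uniformly in $T$.

\begin{proof}[Proof of Theorem~\ref{t4}(b)]
By \eqref{glob}, the reflected process satisfies $\sup_t\E_xG^\e(X^\e_t)\le C$. So the laws of $X^\e_{t(\e)-T}$ form an interior family. Apply \eqref{mix} with $f^\e=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(b)]
Let $\ell_\e>0$ be the principal Dirichlet eigenvalue of $-L^\e$. Let $\mu^\e$ be the probability measure whose density is the principal eigenfunction of the adjoint operator. Then $\PP_{\mu^\e}(X^\e_t\in\cdot\,,\tau^\e>t)=e^{-\ell_\e t}\mu^\e$. If $\bar\nu^\e$ is the exit law under $\PP_{\mu^\e}$, the Markov property gives
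\begin{equation}\label{qsd}
\int u^\e(t,\cdot)\,d\mu^\e=e^{-\ell_\e t}\int g\,d\mu^\e+(1-e^{-\ell_\e t})\int\psi\,d\bar\nu^\e .
\end{equation}

Take a compact $K\subset D$ whose interior has $\mu$-measure greater than $3/4$. For every large $T$ and all small $\e$, we have $\PP_x(X^\e_T\in K,\tau^\e>T)\ge1/2$ for $x\in K$. Integrating with respect to $\mu^\e$ gives $e^{-\ell_\e T}\ge1/2$. Hence $\ell_\e\to0$. Next, \eqref{glob} implies that
\[
e^{-\ell_\e}\int G^\e d\mu^\e\le e^{-c}\int G^\e d\mu^\e+C .
\]
So $\int G^\e d\mu^\e$ is bounded, and the family $\mu^\e$ is interior.

Formula \eqref{mix} with $\eta^\e=\mu^\e$ and $f^\e=g$ now shows that $\mu^\e\to\mu$ weakly. Apply it also with $f^\e=u^\e(t(\e)-T,\cdot)$, once for $\eta^\e=\mu^\e$ and once for $\eta^\e=\delta_x$. This gives
\[
u^\e(t(\e),x)=\int u^\e(t(\e),\cdot)\,d\mu^\e+o(1).
\]
The argument is also valid for $t(\e)=\infty$, where it gives $\int\psi\,d\bar\nu^\e=\int\psi\,d\nu^\e+o(1)$. By \eqref{qsd}, the theorem holds with $1/\ell_\e$ in place of $T_\e$.

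It remains to show that $\ell_\e T_\e\to1$. Taking $g=1$ and $\psi=0$, we get $\PP_{x_0}(\ell_\e\tau^\e>t)\to e^{-t}$ for each $t>0$. By the parabolic Harnack inequality, for $t\ge1$,
\[
\PP_{x_0}(\tau^\e>t)\le C\inf_{x\in K}\PP_x(\tau^\e>t+1)\le Ce^{-\ell_\e t}/\mu^\e(K).
\]
Since $\mu^\e(K)\ge1/2$ for small $\e$, dominated convergence completes the proof.
\end{proof}

\section{An example in which the exit distribution has no limit}\label{s5}

Let $D$ be the unit disc, let $y$ be the polar angle, and let $z=1-|x|$. For $z\le1/8$, put
\[
L=\partial_y^2+z^2\partial_z^2+(1+2z)\partial_z,\qquad\tilde L=\partial_y^2+(1-f(y))\partial_z^2 .
\]
Extend both operators to the disc by interpolating with the Laplacian, using a fixed cutoff. The symmetric square roots of the diffusion matrices are smooth on $\overline D$, and their columns satisfy (a)--(c). Here $b\equiv1$.

The function $f$ ranges over the set $\mathcal F$ of smooth functions on the circle that satisfy $0\le f\le1/8$ and vanish to infinite order at $y=0$ and $y=\pi$. With the $C^\infty$ topology, $\mathcal F$ is a complete metric space.

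\begin{lemma}\label{arc}
Suppose that the zero set of $f\in\mathcal F$ is $A\cup\{\pi\}$, where $A$ is a closed arc that has $0$ in its interior and does not contain $\pi$. Then every limit point of $\nu^\e$ is concentrated on $A$.
\end{lemma}

\begin{proof}
Let $\delta\le1/8$, and put $\Theta(z)=\exp(-\e^{-1}\arctan(z/\e))$. Then $\Theta'/\Theta=-1/(z^2+\e^2)$, and
\[
L^\e\Theta=-k\Theta,\qquad k=\frac{\e^2(1+2z)f(y)}{(z^2+\e^2)^2}\ge0 .
\]
Hence, for a Borel set $U\subseteq\partial D$,
\begin{equation}\label{doob}
h_U(y,z)=\Theta(z)\,\widehat\E_{y,z}\Big(e^{-\int_0^\sigma k(\widehat X_t)dt};\ \widehat X_\sigma\in U\Big).
\end{equation}
Here $\sigma$ is the exit time from the layer, and $\widehat X_t$ has the generator
\[
(1+\e^2)\partial_y^2+\big(z^2+\e^2(1-f)\big)\partial_z^2+\Big(-1+2z+\frac{2\e^2f}{z^2+\e^2}\Big)\partial_z .
\]
The drift is at most $-1/2$. So, starting from the level $z$, we have $\widehat\E\sigma\le2z$, and the exit is through $\{z=\delta\}$ with probability at most $z/\delta$. By Doob's inequality, the angle changes by $\eta$ before time $\sigma$ with probability at most $Cz/\eta^2$.

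Since $k=0$ over $A$, these bounds give $h_A(0,z_1)\ge\Theta(z_1)/2$ for a small fixed $z_1$. By Lemma~\ref{red}(b),
\begin{equation}\label{lowA}
\lambda^\e(A)\ge c\,\Theta(z_1)\ge c\,e^{-\pi/(2\e)} .
\end{equation}

In this example, $\K(y,\zeta)=\{p_y^2+(1+\zeta^2-f(y))p_\zeta^2\le p_\zeta\}$. The function $\arctan\zeta$ is admissible, and its gradient lies in the interior of $\K$ where $f>0$. If $f(y)>0$, it remains admissible after we subtract a small bump centered at $(y,0)$. Lemma~\ref{dual} then gives $V(y)>\pi/2$. By Lemma~\ref{upper} and \eqref{lowA}, the limit points of $\nu^\e$ are concentrated on $A\cup\{\pi\}$.

It remains to exclude an atom at $\pi$. Let $U_\eta=\{|y-\pi|<\eta\}$, and start $\widehat X_t$ from the uniform distribution on the circle $z=z_1$. By Lemma~\ref{red}(b), \eqref{doob}, and \eqref{lowA},
\[
\nu^\e(U_\eta)\le\lambda^\e(U_\eta)/\lambda^\e(A)\le C\,\widehat\PP(\widehat X_\sigma\in U_\eta),
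\]
where $C$ does not depend on $\eta$. Fix $0<z_2<z_1$. For $z_2\le z\le\delta$, the generator of $\widehat X_t$ converges to a rotation-invariant elliptic operator. So the sub-probability law of the point at which $\widehat X_t$ hits $\{z=z_2\}$ before time $\sigma$ converges to a rotation-invariant measure. Using the bound on the subsequent change of the angle, we get
\[
\limsup_{\e\downarrow0}\nu^\e(U_\eta)\le C(\eta+z_2/\eta^2).
\]
Let $z_2\downarrow0$, and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
For $y_*\in\{0,\pi\}$ and $j\ge1$, let $\mathcal F_j(y_*)$ be the set of $f\in\mathcal F$ such that
\[
\int\dist(y,y_*)\,d\nu^\e(y)<1/j\qquad\text{for some }\e<1/j .
\]
This set is open, since for a fixed $\e>0$ the solution of the Dirichlet problem for $L^\e$ depends continuously on the coefficients.

It is also dense. By symmetry, take $y_*=0$. Given $f\in\mathcal F$, first make it positive outside $\{0,\pi\}$ by an arbitrarily small change within $\mathcal F$. Then multiply it by $1-\vartheta(y/\eta)$, where the cutoff $\vartheta$ equals one exactly on $[-1,1]$ and is supported in $[-2,2]$. Since $f$ vanishes to infinite order at $0$, the product tends to $f$ in $C^\infty$ as $\eta\downarrow0$. Its zero set is $[-\eta,\eta]\cup\{\pi\}$. By Lemma~\ref{arc}, it belongs to $\mathcal F_j(0)$ when $\eta<1/j$.

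By the Baire theorem, some $f$ belongs to all the sets $\mathcal F_j(y_*)$. For this $f$, both $\delta_0$ and $\delta_\pi$ are limit points of $\nu^\e$. If $\psi(0)\ne\psi(\pi)$, the statement on $u^\e$ follows from Theorem~\ref{t1}(b).
\end{proof}

\end{document}
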